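\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\title{De Dictionariis Dynamicis Simplicius Construendis\\[.6ex]
  \large (\emph{lat.} On Building Dynamic Dictionaries More Simply)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Meyer auf der Heide, Pagh and P\v{a}tra\c{s}cu showed that a
dynamic set of at most $n$ keys from a universe of size $u$ can be given
distinct, stable hashcodes in a range of size $n+t$ using
$O(n\lg\lg\frac un+n\lg\frac n{t+1})$ bits, with constant time per
operation with high probability. With membership queries, their bound is
$O(n\lg\frac un+n\lg\frac n{t+1})$. We give a simpler proof of both
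results, for all values of the parameters. The cascade of randomized
filters in the original is replaced by a deterministic rule: the online
matching strategy of Feldman, Friedman and Pippenger, run by table lookup
on a tiny expander. All overflows are then bounded by a single lemma about
polynomials of constant degree. We also prove the
$\Omega(n\lg\frac n{t+1})$ lower bound by counting, including the small
universes that the original proof leaves out.
\end{abstract}

\section{Introduction}

A dynamic dictionary maintains a set $S\subseteq[u]$ of at most $n$ keys
under insertions and deletions.\footnote{We write $[k]=\{0,\dots,k-1\}$
and, as in \cite{DMPP}, $\lg x=\log_2(2+x)$.} How much space it needs
depends on what we want to ask. Following Demaine, Meyer auf der Heide,
Pagh and P\v{a}tra\c{s}cu \cite{DMPP}, we distinguish three queries.

\begin{description}
\item[Membership:] Decide whether a given key belongs to $S$.
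\item[Retrieval:] For a key promised to be in $S$, report the $r$ bits of
  data stored with it.
\item[Perfect hashing:] For a key promised to be in $S$, report its
  \emph{hashcode} in $[n+t]$. Different keys of $S$ have different
  hashcodes, and a key keeps its hashcode until it is deleted.
\end{description}

Retrieval reduces to perfect hashing with $t=n$, by keeping the data in an
array indexed by hashcodes. We therefore concentrate on the other two.

The difficulty is already present when $u/n$ and $n/t$ are constants, so
that we have $O(1)$ bits per key. It is natural to hash the keys into
buckets of $s=\Theta(\lg n)$ keys, each handled as one machine word. The
keys of a bucket can be described in $O(s)$ bits, but an arbitrary
assignment of hashcodes to them takes $\Theta(s\lg s)$ bits. Ranks would
cost nothing, but they are not stable. So we want each key to have only a
few permitted hashcodes, one of which is free whenever the key arrives.
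With random choices this is awkward to analyze, because a key that is
deleted and reinserted meets a state that depends on its own choices. In
\cite{DMPP} the problem is solved by $\Theta(\lg\lg n)$ randomized filters
inside each bucket.

Our observation is that this problem has a short deterministic solution,
known from the theory of switching networks \cite{FFP}. That solution takes
exponential time, which is harmless for a bucket that fits in a fraction of
a word.

\subsection{Our results}

We reprove the main upper bound of \cite{DMPP} and its companion with
membership, which are Theorems 3 and 4 there. Both hold for all $u\ge n$
and $t\ge0$.

\begin{theorem}\label{thm:ph}
Dynamic perfect hashing with range $[n+t]$ can be done in
$O(n\lg\lg\frac un+n\lg\frac n{t+1})$ bits in the worst case. Queries take
constant time in the worst case, and each update takes constant time with
high probability.
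\end{theorem}

\begin{theorem}\label{thm:memb}
With the same guarantees, perfect hashing and membership together can be
supported in $O(n\lg\frac un+n\lg\frac n{t+1})$ bits.
\end{theorem}

Section~\ref{sec:hash} gives the one hash family we need.
Section~\ref{sec:core} builds a dictionary with membership and $O(n)$
hashcodes. Section~\ref{sec:ph} derives both theorems from two copies of
that dictionary. The only data structure we import is the classical hash
table with $O(1)$ words per key \cite{DM}, which \cite{DMPP} also uses.
Table~\ref{tab} compares the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{|p{0.17\textwidth}|p{0.41\textwidth}|p{0.32\textwidth}|}
\hline
\textbf{Task} & \textbf{In \cite{DMPP}} & \textbf{Here}\\ \hline
Spreading keys &
Four transformations, using Siegel's hash functions and stored random
permutations; two separate analyses &
One rotation, applied twice, using polynomials of constant degree; one
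analysis\\ \hline
Hashcodes in a small bucket &
$\Theta(\lg\lg n)$ randomized filters; a tail analysis in three ranges;
groups of buckets with independent tables &
One deterministic invariant and one table\\ \hline
Range $n+t$ &
A randomized dictionary in every bucket, whose failures are analyzed and
passed on &
A stack of free hashcodes in every pool\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs of Theorems~\ref{thm:ph}
and~\ref{thm:memb}.}
\label{tab}
\end{table}

In Section~\ref{sec:lb} we also reprove the lower bound in terms of $t$.

\begin{theorem}\label{thm:lb}
Fix $\eps>0$, and suppose that $t=O(n)$, $u>n$ and $u\ge n+(1+\eps)t$. Then
dynamic perfect hashing with range $[n+t]$ needs $\Omega(n\lg\frac n{t+1})$
bits in expectation, whatever the running times.
\end{theorem}

The proof in \cite{DMPP} treats $u\ge2n$ and $t\le n/2$. The conditions
$u>n$ and $t=O(n)$ are not in the statement there; for $u=n$, the identity
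function is a solution. The first terms in Theorems~\ref{thm:ph}
and~\ref{thm:memb} are matched by the lower bound of \cite{MPP} and by the
$\log_2\binom un$ bits needed to describe $S$. We do not revisit these.

\subsection{Previous work}

The closest work is \cite{DMPP}, and we keep several of its ideas. One is
to rotate the rows of the universe and then use independent hash functions
in different columns, so that expectations turn into high-probability
bounds. Another is to store short fingerprints and send colliding keys to a
second dictionary. Fingerprints, a spare dictionary, and buckets that track
their free hashcodes appear earlier in the work of Mortensen, Pagh and
P\v{a}tra\c{s}cu \cite{MPP}, who reach $O(n\lg\lg u)$ bits for
$t=\Theta(n/\lg u)$. Our hard input for Theorem~\ref{thm:lb} is adapted
from \cite{DMPP}.

Arbitman, Naor and Segev \cite{ANS} and Bercea and Even \cite{BE} obtain
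succinct dictionaries and filters. They use one-round Feistel permutations,
of which our rotations are an instance, and small buckets operated through
a shared table. We use both devices, but our buckets must also maintain
stable hashcodes. The tiny pointers of Bender et al.\ \cite{tiny} give
another way to allocate stable slots, and that paper explains the obstacle
caused by reinsertions. Its pointers of constant expected size again come
from a randomized sequence of shrinking levels. Kuszmaul et al.\
\cite{KPXZZ} cite Theorem~\ref{thm:ph} as the best known upper bound for
dynamic retrieval. Blelloch et al.\ \cite{BHKLZ} use a simple variant of
the construction of \cite{DMPP}, with a polylogarithmic factor of slack in
the range.

The matching strategy in Lemma~\ref{lem:bucket} is due to Feldman, Friedman
and Pippenger \cite[Proposition~1]{FFP}, and we include its proof. Bauwens
and Zimand \cite{BZ} give faster strategies for the same game, and point to
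applications of a related game to set data structures. Our contribution is
to tabulate the strategy as a compact bucket, and to show how little else
is then needed. We have not seen it used for this problem before.

\subsection{Details of the model}

We work on a word RAM with $\Theta(\lg u)$-bit words, multiplication and
division. Short fields are packed into words, and a structure for a smaller
universe is run on correspondingly shorter words. The parameters $u,n,t$
are fixed, and we assume that $n$ exceeds a suitable constant. All memory
is allocated at the start. Initialization is not charged to the operations;
it takes expected time $O(n+\lg^{O(1)}u)$.

A \emph{history} is a sequence of updates, chosen independently of our
random bits, that starts from the empty set, inserts only absent keys,
deletes only present keys, and keeps $|S|\le n$. \emph{With high
probability} means with probability $1-O(n^{-c})$, for a constant $c$ of
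our choice on which other constants may depend. As in \cite{DMPP}, the
structure may fail in the remaining event. An update that runs out of time
or room reports failure and ends the run, so no query is ever answered
incorrectly. We show that any given update of any history fails with
probability $O(n^{-c})$.

We use the following result of Dietzfelbinger and Meyer auf der Heide
\cite{DM}. For every constant $c$, up to $m$ one-word keys, each with a
word of data, can be maintained in $O(m)$ words, with lookups in worst-case
constant time and each update in constant time with probability
$1-O(m^{-c})$. Store a hashcode as the data, and keep the unused hashcodes
on a stack. This gives membership and perfect hashing with range $[m]$ in
$O(m\lg u)$ bits. We call it the \emph{plain dictionary}.

Our dictionaries pass keys to inner dictionaries. The history seen by an
inner dictionary will be determined by the outer history and the outer hash
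functions. After conditioning on those functions, its guarantee applies as
long as its capacity is respected. All these capacities are
$n^{\Omega(1)}$, so ``with high probability'' has the same meaning
throughout.

\section{Quotient Hash Functions}\label{sec:hash}

Consider a function $h:[u]\to[b]$, and call $h(x)$ the \emph{bucket} of
$x$. Fix a history and a moment in it. A key $x$ of the current set is
\emph{$\theta$-crowded} if, just before its most recent insertion, the set
contained at least $\theta$ keys of its bucket.

\begin{lemma}\label{lem:hash}
Let $b\le n^2$ be a power of two with $\mu=n/b\le n^{1/4}$. There is a
random function $h:[u]\to[b]$, stored in $O(\sqrt n)$ words and evaluated
in constant time, such that:
\begin{itemize}
\item[(a)] every key $x$ is determined by $h(x)$ and its \emph{quotient}
  $\lfloor x/b\rfloor$;
\item[(b)] for any $\Delta>0$ and any fixed moment of any history, with
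  high probability at most $8n\mu/\Delta^2+n^{4/5}$ keys are
  $(\mu+\Delta)$-crowded.
\end{itemize}
\end{lemma}

The main term is what Chebyshev's inequality predicts. To get it with high
probability, we first split the keys into about $\sqrt n$ groups, and then
hash the groups independently.

\subsection{Construction}

Fix a large even constant $k$ and a prime $p\in[n^3u,2n^3u]$. For $m\le b$,
a \emph{rotation modulo $m$} is a function
\[
  F(y)=\bigl(y+f(\lfloor y/m\rfloor)\bigr)\bmod m ,
\]
where $f$ is a uniformly random polynomial of degree less than $k$ over
$\mathbb Z_p$, whose values are read as integers in $[p]$. Call
$\lfloor y/m\rfloor$ the \emph{row} of $y$. A rotation is injective on each
row. The shifts of different rows are $k$-wise independent, and each shift
takes any given value modulo $m$ with probability at most
$1/m+1/p\le(1+1/n)/m$. Hence, for fixed $Y\subseteq[u]$ and $j\in[m]$:
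\begin{quote}
$(*)$\quad The number of $y\in Y$ with $F(y)=j$ is a sum of $k$-wise
independent indicators, one per row, and its mean is at most
$(1+1/n)|Y|/m$.
\end{quote}

Let $g$ be the power of two in $[\sqrt n,2\sqrt n)$; it divides $b$. Choose
a rotation $F$ modulo $g$ and rotations $F_0,\dots,F_{g-1}$ modulo $b/g$,
all independently. The \emph{group} of $x$ is $i=F(x)$, and we set
\[
  h(x)=\bigl(i,\;F_i(\lfloor x/g\rfloor)\bigr)\in[g]\times[b/g],
\]
identifying this product with $[b]$. The time and space bounds are clear.
For (a), note that the row of $\lfloor x/g\rfloor$ under $F_i$ is
$\lfloor x/b\rfloor$. Knowing it and $h(x)$, we can invert $F_i$ to find
$\lfloor x/g\rfloor$, and then invert $F$ to find $x$.

\subsection{Counting crowded keys}

We prove (b). Assume $\Delta\ge\sqrt\mu$, as the claim is trivial
otherwise. At most $n+1$ sets matter: the current set and, for each of its
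keys, the set just before that key's most recent insertion. These sets are
fixed by the history.

\paragraph{The groups are balanced.}
Let $Z$ count the keys that one of these sets has in one group. By $(*)$,
$Z=\sum_rZ_r$ for $k$-wise independent indicators $Z_r$, and
$\E Z\le(1+1/n)n/g\le2\sqrt n$. Expand $\E(\sum_r(Z_r-\E Z_r))^k$. A term
vanishes if some row occurs in it exactly once, so the other terms involve
at most $k/2$ rows. Since $|\E(Z_r-\E Z_r)^a|\le\E Z_r$ for $a\ge2$, the
terms involving $j$ rows add up to $O((\E Z)^j)$. Thus
$\E(Z-\E Z)^k=O(n^{k/4})$, and Markov's inequality gives
\[
  \Pr[Z>\E Z+n^{1/3}]=O(n^{-k/12}).
\]
Take a union bound over the $O(n^{3/2})$ pairs of a set and a group. For
large $k$, with high probability each set has at most
$L=(1+3n^{-1/6})\,n/g\le2\sqrt n$ keys in each group. Fix an $F$ for which
this holds.

\paragraph{One key is rarely crowded.}
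Let $x$ be a current key in group $i$. Let $Z$ now count the keys that were
in its bucket just before its most recent insertion. They come from at most
$L$ keys $y$ of group $i$, whose values $\lfloor y/g\rfloor$ differ from
each other and from $\lfloor x/g\rfloor$. Condition on the shift that $F_i$
applies to the row of $\lfloor x/g\rfloor$. This fixes the bucket of $x$,
and that row contributes nothing to $Z$. The shifts of the other rows keep
their distributions and remain pairwise independent. As in $(*)$,
\[
  \E Z\le(1+1/n)\,Lg/b\le(1+4n^{-1/6})\mu\le\mu+\Delta/2,
\]
where the last step uses $\mu\le n^{1/8}\sqrt\mu\le n^{1/8}\Delta$. Also
$\operatorname{Var}Z\le\E Z\le2\mu$. By Chebyshev's inequality, $x$ is
$(\mu+\Delta)$-crowded with probability at most $8\mu/\Delta^2$.

\paragraph{The total is concentrated.}
The number of crowded keys in group $i$ lies in $[0,L]$ and depends only on
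$F_i$. By Hoeffding's inequality \cite{Hoe}, a sum of $g$ independent
variables in $[0,L]$ exceeds its mean by $z$ with probability at most
$\exp(-2z^2/(gL^2))$. Here the mean is at most $8n\mu/\Delta^2$, and for
$z=n^{4/5}$ the probability is at most $\exp(-n^{1/10}/4)$. This proves
Lemma~\ref{lem:hash}. \qed

\section{Solution for Membership and a Linear Range}\label{sec:core}

We first allow a constant factor of slack in the range.

\begin{proposition}\label{prop:core}
Membership and perfect hashing with range $[33n]$ can be supported in
$O(n\lg\frac un)$ bits, with the time guarantees of Theorem~\ref{thm:ph}.
\end{proposition}

\subsection{A single bucket}

For one bucket we ignore time and only count states.

\begin{lemma}\label{lem:bucket}
Let $1\le s\le v$ and $\lambda=\lg\frac vs$. There is a deterministic
automaton with $2^{O(s\lambda)}$ states that maintains up to $s$ keys from
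$[v]$ under any sequence of updates, and supports membership and perfect
hashing with range $[8s]$. Its table of transitions and answers has
$2^{O(s\lambda)}$ bits and can be built in expected time $2^{O(s\lambda)}$.
\end{lemma}

\begin{proof}
\emph{The graph.} Join each key in $[v]$ to $d=\lceil\log_2(v/s)\rceil+8$
independent random hashcodes in $[8s]$. Write $N(X)$ for the set of
neighbors of a set $X$ of keys. We want
\begin{equation}\label{eq:exp}
  |N(X)|\ge2|X|\qquad\text{whenever }|X|\le2s.
\end{equation}
Let $1\le i\le2s$ and $\rho=i/(4s)\le1/2$. The probability that some $i$
keys have all their neighbors among some $2i$ hashcodes is at most
\[
  \binom vi\binom{8s}{2i}\rho^{di}
  \le\Bigl(\frac{e^3v}{4s}\,\rho^{d-3}\Bigr)^i\le4^{-i}.
\]
So \eqref{eq:exp} holds with probability at least $2/3$. We test it
exhaustively and resample until it holds.

\emph{The states.} A state is a matching $M$ in this graph with at most $s$
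edges, pairing the stored keys with their hashcodes. There are at most
$(evd/s)^s=2^{O(s\lambda)}$ such matchings. It remains to choose the edges
so that an insertion is never blocked, and here we follow \cite{FFP}. Let
$L_M$ and $R_M$ be the matched keys and hashcodes, and define the
\emph{surplus}
\[
  \sigma(X)=|N(X)\setminus R_M|-|X\setminus L_M|.
\]
We maintain the invariant that $\sigma(X)\ge0$ whenever $|X|\le2s$. By
\eqref{eq:exp}, it holds for the empty matching.

\emph{Deletion.} Removing an edge $(x,y)$ lowers no surplus. Indeed, the
second term grows only if $x\in X$, and then $y\in N(X)$, so the first term
grows too.

\emph{Insertion.} Suppose $x\notin L_M$ and $|M|<s$. Call $X$ \emph{tight}
if $|X|\le2s$ and $\sigma(X)=0$. For $|X|\le2s$, \eqref{eq:exp} gives
$\sigma(X)\ge|X|-|M|$, so tight sets have fewer than $s$ keys. The first
term of $\sigma$ is submodular and the second is additive. Hence, if $X$
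and $X'$ are tight, the invariant gives
\[
  0\le\sigma(X\cup X')\le\sigma(X)+\sigma(X')-\sigma(X\cap X')\le0,
\]
and $X\cup X'$ is tight. It follows that the union $T$ of all tight sets
not containing $x$ is tight. Now
\[
  0\le\sigma(T\cup\{x\})=\bigl|N(\{x\})\setminus(N(T)\cup R_M)\bigr|-1,
\]
so $x$ has a free neighbor $y\notin N(T)$. Add the edge $(x,y)$, taking the
smallest such $y$. This lowers $\sigma(X)$ by at most one, and only if
$x\notin X$ and $y\in N(X)$. Such an $X$ is not contained in $T$, so it was
not tight. The invariant is preserved.

\emph{The table.} There are $2^{O(s\lambda)}$ states, keys, and sets of at
most $2s$ keys. Exhaustive search therefore tests \eqref{eq:exp} and
tabulates every operation within the stated bounds.
\end{proof}

\subsection{Many buckets}

We now prove Proposition~\ref{prop:core}. Let $\ell=\lg\frac un$, and let
$\gamma>0$ be a small constant. If $\ell>\gamma\lg n$, then $\lg u=O(\ell)$
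and the plain dictionary suffices. Otherwise $\lg u=O(\lg n)$, and we
choose a power of two $b$ such that $\mu=n/b$ satisfies
\[
  1\le\frac{\gamma\lg n}{\ell}\le\mu<\frac{2\gamma\lg n}{\ell}.
\]
Hash the keys into $b$ buckets by Lemma~\ref{lem:hash}. Each bucket stores
quotients, using the automaton of Lemma~\ref{lem:bucket} with
$s=\lceil2\mu\rceil\le3\mu$ and $v=\lceil su/n\rceil\ge u/b$. Here
$s\lambda=O(\mu\ell)=O(\gamma\lg n)$. For small $\gamma$, the table has at
most $\sqrt n$ bits, and all buckets share it. A bucket is stored as the
$O(\mu\ell)$-bit number of its state, and is operated by table lookup.

A key whose bucket is full when it arrives goes to a plain dictionary of
capacity $\lceil9n/\mu\rceil$, and stays there until it is deleted. Queries
and deletions look in both places. They are correct by
Lemma~\ref{lem:hash}(a). We give disjoint ranges to the buckets and the
plain dictionary, for a total of $8sb+\lceil9n/\mu\rceil\le33n$ hashcodes.

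Every key in the plain dictionary is $2\mu$-crowded. By
Lemma~\ref{lem:hash}(b) with $\Delta=\mu$, after any given update there are
at most $8n/\mu+n^{4/5}\le9n/\mu$ such keys with high probability, so the
capacity suffices. The buckets take $O(b\mu\ell)=O(n\ell)$ bits. The plain
dictionary takes $O((n/\mu)\lg n)=O(n\ell)$ bits as well. The table and the
hash function take $o(n)$ bits. \qed

\section{Solution for Perfect Hashing}\label{sec:ph}

We prove Theorems~\ref{thm:ph} and~\ref{thm:memb} together. We may assume
$t\le n$, since lowering $t$ to $n$ changes the bounds by at most a
constant factor. For a large constant $C$, put
\[
  K=\Bigl\lceil\lg\frac un+\frac{Cn}{t+1}\Bigr\rceil .
\]
Then $K\ge C/2$, $\lg u\le K+\lg n$, and
$\lg K=O(\lg\lg\frac un+\lg\frac n{t+1})$. It suffices to use $O(n\lg K)$
bits without membership, and $O(n\lg\frac un+n\lg K)$ bits with it.

\paragraph{The case $K>n^{1/13}$.}
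Here $\lg n=O(\lg K)$, so the plain dictionary proves
Theorem~\ref{thm:memb}. For Theorem~\ref{thm:ph}, we shorten the keys as in
\cite{FKS}. Let $U=(n\lg u)^{2c+2}$, and choose a random prime $q\le U$.
Store the residues $x\bmod q$ in a plain dictionary, and report failure if
a new key's residue is already present. For this to happen, $q$ must divide
one of at most $n$ nonzero differences, each with at most $\lg u$ prime
factors. There are at least $\sqrt U$ primes to choose from, so the
probability is at most $n^{-c}$. The space is $O(n\lg U)=O(n\lg K)$ bits.

From now on, $K\le n^{1/13}$. In particular, $n^{4/5}\le n/K$.

\subsection{The data structure}

Each key has a \emph{fingerprint} $\phi(x)$. For Theorem~\ref{thm:memb},
let $\phi(x)=x$. For Theorem~\ref{thm:ph}, take $\phi:[u]\to[b']$ from
Lemma~\ref{lem:hash}, where $b'$ is the power of two in $[nK,2nK)$.

Each key also has a \emph{pool} $h(x)$. Take $h:[u]\to[b]$ from
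Lemma~\ref{lem:hash}, where the power of two $b$ is chosen so that
$\mu=n/b\in[K^3,2K^3)$; note that $\mu\le n^{1/4}$. Let
$P=\lceil\mu+\mu/K\rceil$. Pool $j$ owns the hashcodes $jP+o$ for
\emph{offsets} $o\in[P]$, and keeps its unused offsets on a stack.

We use two dictionaries from Proposition~\ref{prop:core}. Dictionary $A$
stores up to $n$ fingerprints. Its own hashcodes serve only to index an
array of $33n$ offsets. Dictionary $B$ stores up to
$m=\lceil42n/K\rceil\le n$ full keys.

To insert $x$, check whether $\phi(x)$ is absent from $A$ and pool $h(x)$
has an unused offset.
\begin{itemize}
\item If both hold, insert $\phi(x)$ into $A$, pop an offset $o$, and write
  it in the array entry that $A$ assigns to $\phi(x)$. The hashcode of $x$
  is $h(x)P+o$.
\item Otherwise, insert $x$ into $B$. The hashcode of $x$ is $bP$ plus its
  hashcode in $B$.
\end{itemize}

To query or delete $x\in S$, first ask whether $x$ is in $B$, and if so let
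$B$ handle it. If not, the fingerprint $\phi(x)$ in $A$ was put there by $x$
itself, and it leads to the offset of $x$. A deletion then removes the
fingerprint and returns the offset to its stack. Thus hashcodes are distinct
and stable. When $\phi(x)=x$, we answer membership queries by asking both
$A$ and $B$. Every operation consists of $O(1)$ dictionary operations and
$O(1)$ other steps.

\subsection{Analysis}

\paragraph{Capacity.}
Every key in $B$ is $1$-crowded for $\phi$ or $P$-crowded for $h$. The
first kind does not occur if $\phi$ is the identity. Otherwise, since
$n/b'\le1/K\le1/2$, Lemma~\ref{lem:hash}(b) with $\Delta=1/2$ bounds the
number of such keys by $32n/K+n^{4/5}$. With $\Delta=\mu/K$, the same lemma
bounds the second kind by $8nK^2/\mu+n^{4/5}\le8n/K+n^{4/5}$. So with high
probability $B$ holds at most $m$ keys after any given update. The
histories of $A$ and $B$ depend only on the outer history, $\phi$ and $h$,
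so their own updates also succeed with high probability.

\paragraph{Range.}
We have $bP\le n+n/K+b\le n+2n/K$. The number of hashcodes is therefore
$bP+33m=n+O(n/K)$, with a hidden constant independent of $C$. Since
$n/K\le(t+1)/C$, for large $C$ this integer is less than $n+t+1$.

\paragraph{Space.}
Dictionary $A$ takes $O(n\lg K)$ bits for Theorem~\ref{thm:ph}, and
$O(n\lg\frac un)$ bits for Theorem~\ref{thm:memb}. The array and the stacks
hold $O(n)$ numbers of $O(\lg K)$ bits each. Dictionary $B$ takes
\[
  O\Bigl(m\lg\frac um\Bigr)
  =O\Bigl(\frac nK\Bigl(\lg\frac un+\lg K\Bigr)\Bigr)=O(n)
\]
bits. Finally, $\phi$ and $h$ take $O(\sqrt n\,(K+\lg n))=o(n)$ bits. This
proves Theorems~\ref{thm:ph} and~\ref{thm:memb}. \qed

\section{Lower Bound for Perfect Hashing}\label{sec:lb}

We prove Theorem~\ref{thm:lb}, even for structures that fail with
probability up to $1/2$ on a history of $O(n)$ updates. We give a random
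history such that, for every setting of the structure's random bits and
every memory content $w$,
\begin{equation}\label{eq:lb}
  \Pr[\text{the run succeeds and ends in }w]\le2^{-z},
  \qquad z=\Omega\Bigl(n\lg\frac n{t+1}\Bigr).
\end{equation}
This suffices. Fewer than $2^{z-2}$ contents have at most $z-3$ bits, so
with probability at least $1/4$ the run succeeds and uses more.

Assume $\eps\le1$, and let $a=\max\{1,\lceil(1+\eps)t\rceil\}$. Then
$u\ge n+a$, $a=\Theta(t+1)$, and $a-t\ge\eps a/2$. Let $\beta>0$ be a small
constant depending on $\eps$.

\paragraph{The case $a\le\beta n$.}
Insert the keys of $[n]$. With the random bits fixed, their initial
hashcodes are fixed. Let $D_0=\{n,\dots,n+a-1\}$, and run
$R=\lfloor n/(2a)\rfloor$ rounds. In round $i$, delete a uniformly random
set $D_i$ of $a$ keys of $[n]$ that have never been deleted, and then insert
$D_{i-1}$. There are at least $(n/(2a))^a$ choices for $D_i$.

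Only $t$ hashcodes are free when round $i$ begins. So at least $a-t$ keys of
$D_{i-1}$ receive initial hashcodes of keys of $D_i$, and they keep them to
the end. Given $w$ and $D_{i-1}$, we can find the final hashcodes of
$D_{i-1}$ by queries. We can then specify $D_i$ by marking $a-t$ of these
hashcodes and naming $t$ further keys. This leaves at most
\[
  2^a\binom nt\le2^a\Bigl(\frac na\Bigr)^t\frac{a^t}{t!}
  \le(2e)^a\Bigl(\frac na\Bigr)^t
\]
candidates for $D_i$. Multiplying over the rounds, the probability in
\eqref{eq:lb} is at most
\[
  \Bigl((4e)^a(a/n)^{a-t}\Bigr)^R
  \le\Bigl(4e\,(a/n)^{\eps/2}\Bigr)^{aR}
  \le(a/n)^{\eps n/16}
\]
for small $\beta$, because $aR\ge n/4$. This gives \eqref{eq:lb}.

\paragraph{The case $a>\beta n$.}
Now $t=\Theta(n)$, and we need $z=\Omega(n)$. The classical argument for
static perfect hashing \cite{Meh,FK} is enough. Insert a uniformly random
$n$-subset of $[u]$. The content $w$ defines a function $[u]\to[n+t]$, with
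arbitrary values where the query gives no valid answer. By Maclaurin's
inequality applied to the sizes of its preimages, this function is injective
on at most $\binom{n+t}{n}(\frac u{n+t})^n$ sets of size $n$. As a fraction
of all $\binom un$ sets, this is
\[
  \prod_{i<n}\frac{1-i/(n+t)}{1-i/u}
  \le\exp\Bigl(-\binom n2\Bigl(\frac1{n+t}-\frac1u\Bigr)\Bigr)
  =e^{-\Omega(n)},
\]
since $u\ge n+t+\eps t$ and $t=\Theta(n)$. \qed

\end{document}
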